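# A counting proof of the Singleton bound for flag-rank-metric codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfarano, Neri and Zullo proved a Singleton-like bound for linear codes of upper triangular matrices in the flag-rank metric. We give a short, self-contained proof, valid over every field and for all parameters. It rests on one injection, which charges each unit of flag-rank weight to a matrix position outside a fixed rectangle. The product of the two floor functions in the bound is the area of that rectangle.

## 1. The theorem and previous work

Let $\mathbb F$ be any field, and let $\mathrm U(n,\mathbb F)$ be the space of upper triangular $n\times n$ matrices over $\mathbb F$. For $M\in \mathrm U(n,\mathbb F)$ and $1\le i\le n$, let $M_{[i]}$ be the submatrix on rows $1,\dots,i$ and columns $i,\dots,n$. Its rows and columns keep the indices they have in $M$. The *flag-rank weight* of $M$ is

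$$
\mathrm w(M)=\sum_{i=1}^n \operatorname{rk} M_{[i]} .
$$

The *minimum distance* of a nonzero subspace $\mathcal C\subseteq \mathrm U(n,\mathbb F)$ is the least weight of a nonzero element of $\mathcal C$.

**Theorem** (Alfarano, Neri and Zullo [2]). *If a nonzero subspace $\mathcal C\subseteq \mathrm U(n,\mathbb F)$ has minimum distance $\delta$, then*

$$
\operatorname{codim}\mathcal C\ \ge\ g(\delta):=\delta-1+\left\lfloor\sqrt{\delta-1}\right\rfloor\cdot\left\lfloor\frac{\sqrt{4(\delta-1)+1}-1}{2}\right\rfloor .
$$

**Previous work.** Fourier and Nebe [4, §3] introduced these codes. They proved the bound when $\delta$ is the largest possible weight, and also for $(n,\delta)=(4,5)$. The general statement is Theorem 3.2 of [2]; numbering and comparisons here refer to the arXiv version. That paper also constructs several families of codes attaining the bound. The recent paper [1] quotes the theorem without a new proof, and I know of no general proof other than that of [2].

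The proof in [2] has three stages.

1. It subtracts $\delta$ from the largest possible weight and expands the difference in terms of parameters $s,\ell,j$. The expansion depends on the parity of $n$.
2. It proves an intermediate bound in these parameters (Proposition 3.1) by a projection argument and a summation of rank estimates. This depends on the parity of $n-s$.
3. It evaluates the two floor functions to show that the intermediate bound equals the stated one. There are four parity cases for $(n,s)$, of which one is written out.

**What is new.** The contribution of this note is the injection in Step 2 below, which gives $g(\delta)$ directly. It removes the expansion, the intermediate bound, the identity between the two bounds, and all the parity cases. The floor functions are never evaluated, and the largest possible weight is never used.

The other ingredients are known. As in Singleton's argument [5], and in [2, 4], we find a set of positions that supports no nonzero codeword. Our set is the complement of the one onto which [2] projects, described without reference to $n$. Bounding a rank by a number of rows or columns is standard in Singleton-type bounds; see for example [3]. No result from these papers is used in the proof.

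## 2. The proof

Put $d=\delta-1$, and let $a$ and $b$ be the first and second floors in the theorem. Then $g(\delta)=d+ab$, and

$$
a^2\le d,\qquad b(b+1)\le d .
$$

Call a pair of integers $(r,s)$ with $1\le r\le s$ a *cell*, in row $r$ and column $s$. List the cells column by column, reading each column from the diagonal upwards:

$$
(1,1),\quad (2,2),(1,2),\quad (3,3),(2,3),(1,3),\quad\dots
$$

Let $S$ be the set of the first $d+ab$ cells, and let $R$ be the rectangle $\{1,\dots,a\}\times\{a+1,\dots,a+b\}$.

**Step 1: $R\subseteq S$.** Write $T_k=k(k+1)/2$. The first $a+b$ columns consist of $R$ and two triangles, with $T_a$ and $T_b$ cells. The sum $T_a+T_b$ is at most $2T_b=b(b+1)$ if $a\le b$, and at most $T_a+T_{a-1}=a^2$ otherwise. So these columns contain at most $d+ab$ cells, and they lie in $S$.

**Step 2: if $M\in\mathrm U(n,\mathbb F)$ vanishes outside $S$, then $\mathrm w(M)\le d$.** For each $i=1,\dots,n$, mark cells as follows.

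- If $i\le a$, mark $(r,i)$ for every nonzero row $r$ of $M_{[i]}$.
- If $i>a$, mark $(i,s)$ for every nonzero column $s$ of $M_{[i]}$.

The block $M_{[i]}$ produces at least $\operatorname{rk}M_{[i]}$ marks, so there are at least $\mathrm w(M)$ marks.

Every marked cell has a nonzero entry of $M$ in it, to its right, or above it. It therefore comes no later in the list than a cell of $S$, and so belongs to $S$.

Marks of the first kind have both coordinates $\le a$, and marks of the second kind have both coordinates $>a$. Within each kind, different values of $i$ use different columns or different rows, respectively. Hence no cell is marked twice, and no cell of $R$ is marked. By Step 1,

$$
\mathrm w(M)\ \le\ |S\setminus R|\ =\ (d+ab)-ab\ =\ d .
$$

**Step 3: conclusion.** Let $\mathcal A$ be the space of matrices in $\mathrm U(n,\mathbb F)$ that vanish outside $S$. By Step 2, $\mathcal C\cap\mathcal A=0$. Since $\mathcal C\ne0$, we have $\mathcal A\ne\mathrm U(n,\mathbb F)$, so the initial segment $S$ lies within the first $n$ columns. Therefore

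$$
\operatorname{codim}\mathcal C\ \ge\ \dim\mathcal A\ =\ |S|\ =\ g(\delta). \qquad\blacksquare
$$

## 3. An example and a remark

**Example.** Take $n=5$ and $\delta=9$, so that $d=8$, $a=b=2$ and $|S|=12$. In the diagram, a cell labelled $i$ can be marked only by $M_{[i]}$, and dots are cells outside $S$.

$$
\begin{pmatrix}
1&2&R&R&\cdot\\
 &2&R&R&\cdot\\
 & &3&3&\cdot\\
 & & &4&4\\
 & & & &5
\end{pmatrix}
$$

A matrix supported on $S$ has weight at most $1+2+2+2+1=8$, the number of numbered cells. Thus a code of minimum distance $9$ has dimension at most $15-12=3$.

**Remark.** Steps 1 and 2 do not involve the code, so they also give the bound for nonlinear codes. Suppose $\mathcal C\subseteq\mathrm U(n,\mathbb F_q)$ has at least two elements, and $\mathrm w(M-N)\ge\delta\ge1$ for all distinct $M,N\in\mathcal C$. By Step 2, any two distinct codewords differ in a cell outside $S$. Hence $S$ lies within the first $n$ columns, and erasing the entries in $S$ is injective on $\mathcal C$. It follows that

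$$
|\mathcal C|\le q^{\,n(n+1)/2-g(\delta)} .
$$
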